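\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\res}{\upharpoonright}
\newcommand{\qk}{\mathbb{Q}_\kappa}
\newcommand{\rk}{\mathbb{R}_\kappa}
\newcommand{\ka}{\kappa}
\newcommand{\kp}{\kappa^+}
\newcommand{\ek}{\kappa^+ \cap \mathrm{cof}(\kappa)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Pairwise Far Aronszajn Trees from Square Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\ka$ be an uncountable cardinal with $\ka^{<\ka} = \ka$ and $2^\ka = \kp$.
We show that, unless $\kp$ is weakly compact in $L$, there are $2^{(\kp)}$ pairwise far
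normal $\ka$-complete $\rk$-embeddable non-special $\kp$-Aronszajn trees.
Krueger obtained such a family from a strong instance of the proxy principle.
If $\rk$-embeddability is not required, then $\square(\lambda)$ alone yields $2^\lambda$
pairwise far non-special $\lambda$-Aronszajn trees, for every regular $\lambda \ge \omega_2$.
\end{abstract}

\maketitle

Two Aronszajn trees are \emph{far} if no downwards closed subtree of the one, of full height,
is isomorphic on a club of levels to such a subtree of the other.
By Abraham-Shelah \cite{AS}, \textsf{PFA} leaves only one normal $\omega_1$-Aronszajn tree up to
club isomorphism, and Krueger \cite{K18} proved that the same can be true of the normal countably closed
$\omega_2$-Aronszajn trees.
Guessing principles lead to the opposite picture.
For a regular uncountable $\ka = \ka^{<\ka}$, Chavez-Krueger \cite{CK} obtained $2^{(\kp)}$ pairwise far
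special $\kp$-Aronszajn trees from $\Diamond(\ek)$.
Krueger \cite{K} obtained $2^{(\kp)}$ pairwise far normal $\ka$-complete $\rk$-embeddable
non-special ones from $2^\ka = \kp$ and the instance
$\boxtimes^*_\ka(\NS^+ \res (\ek))$ of the proxy principle of Brodsky-Rinot \cite{BR}.
This instance asks for correct guesses at almost every ordinal of cofinality $\ka$, and it can be
destroyed by adding Cohen subsets of $\kp$.
Brodsky-Rinot-Yadai \cite{BRY} use other instances to build large families of Suslin trees, and
Inamdar-Rinot \cite{IR} study the different notion of far Aronszajn lines.

We prove that Krueger's family exists without any guessing hypothesis, provided that some
weak form of square holds.
Under $\ka^{<\ka} = \ka$ and $2^\ka = \kp$, each of the following is sufficient:
the principle $\square(\kp,{<}\ka)$; a non-reflecting stationary subset of $\kp \cap \cof({<}\ka)$;
or the weaker instance $\boxtimes^*_\ka(\ek)$ of the proxy principle.
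Consequently the family exists unless $\kp$ is weakly compact in $L$.
The main step is to derive the third hypothesis from either of the first two.
Rinot \cite{R} showed that those two hypotheses yield a $\kp$-Suslin tree, and we work with
his common weakening of them.
His argument guesses at ordinals of cofinality less than $\ka$, along clubs of unrestricted order type.
The $\rk$-embeddable trees call for guesses at cofinality $\ka$, along clubs of order type $\ka$.

Our second result dispenses with cardinal arithmetic, at the cost of $\rk$-embeddability.
For every regular $\lambda \ge \omega_2$, the principle $\square(\lambda)$ implies that there are
$2^\lambda$ pairwise far normal non-special $\lambda$-Aronszajn trees.
They can be made $\ka$-complete when $\lambda = \kp$ and $\ka^{<\ka} = \ka$.

Section 1 collects the background on trees and square sequences.
Section 2 derives the proxy principle from square.
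Section 3 contains the main theorem and a discussion of its hypotheses, and
Section 4 contains the second result.

\section{Trees, square sequences, and the proxy principle}

Throughout, $\ka$ and $\lambda$ are regular uncountable cardinals.
We write $T(\alpha)$ for level $\alpha$ of a tree $T$, $T \res X$ for the union of the levels
indexed by $X$, and $\h[A]$ for the set of heights of the members of $A \subseteq T$.
A \emph{$\lambda$-tree} has height $\lambda$ and levels of size less than $\lambda$.
It is \emph{Aronszajn} if it has no chain of size $\lambda$, and \emph{$\chi$-complete} if all its
chains of size less than $\chi$ have upper bounds.
It is \emph{normal} if it has a unique root, every node has extensions on all higher levels and
has two incomparable extensions, and nodes on limit levels are determined by their predecessors.

A subset of a $\kp$-tree is \emph{special} if it is a union of $\ka$ antichains.
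For general $\lambda$ we follow Todor\v{c}evi\'c \cite{T}: a $\lambda$-tree is special if there is a
map sending each non-minimal node to a smaller node, each of whose fibers is a union of fewer than
$\lambda$ antichains.
The two notions agree for $\kp$-trees.

A \emph{large subtree} of a $\lambda$-tree is a downwards closed subset of height $\lambda$.
Write $T \preceq U$ if there are a large subtree $W$ of $T$, a club $C \subseteq \lambda$, and a
strictly increasing map $g : W \res C \to U$.
We may always assume that $g$ preserves heights.
Indeed, if $\delta \in C$ and $\otp(C \cap \delta) = \delta$, then $g(w)$ has height at least $\delta$ for
$w \in W(\delta)$, so we can shrink $C$ to these $\delta$ and project $g(w)$ to level $\delta$.
If $T \not\preceq U$, then $T$ and $U$ are far.

We will use a lemma of Kurepa \cite[Proposition 7.9]{Kan}: if $\mu < \lambda$ and all levels of a
$\lambda$-tree have size less than $\mu$, then the tree has a chain of size $\lambda$.

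The order $\qk$ consists of the functions from $\ka$ to $2$ whose support is non-empty and of size less
than $\ka$, ordered lexicographically, and $\rk$ is its Dedekind completion.
A tree is \emph{$\rk$-embeddable} if it admits a strictly increasing map into $\rk$.

\begin{lemma}\label{reals}
There is a map $\pi : P(\ka) \to \rk$ such that $R \subsetneq R'$ implies $\pi(R) < \pi(R')$.
\end{lemma}

\begin{proof}
Let $f_R : \ka \to 2$ have support $\{1\} \cup \{ 2 \cdot \xi + 2 : \xi \in R \}$.
The set of $q \in \qk$ which are lexicographically at most $f_R$ is non-empty and bounded above.
Let $\pi(R)$ be its supremum.
Given $R \subsetneq R'$, put $\nu := 2 \cdot \min(R' \setminus R) + 2$.
Let $q_0$ and $q_1$ be the extensions by zeros of $(f_R \res \nu)^\frown \langle 0,1 \rangle$ and
$(f_R \res \nu)^\frown \langle 1 \rangle$.
Then $f_R < q_0 < q_1 \le f_{R'}$, so $\pi(R) \le q_0 < q_1 \le \pi(R')$.
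\end{proof}

For a set of ordinals $X$, let $\lim(X)$ be the set of its non-zero limit points below $\sup(X)$.
A \emph{gap} of a club $C$ is a pair $(a,b)$ of consecutive elements of $C$.
A club $C \subseteq \delta$ \emph{hits} $X$ if $(C \cap X) \setminus \lim(C)$ is cofinal in $\delta$.
A \emph{ladder system} is a sequence $\langle C_\delta : \delta \in \ek \rangle$ in which $C_\delta$ is
a club in $\delta$ of order type $\ka$.

\begin{definition}[\cite{BR}, in the notation of \cite{K}]
For a family $\mathcal S$ of stationary subsets of $\ek$, the principle $\boxtimes^*_\ka(\mathcal S)$
asserts that some ladder system has the following property: for all unbounded $X \subseteq \kp$ and
$S \in \mathcal S$, the club $C_\delta$ hits $X$ for stationarily many $\delta \in S$.
\end{definition}

We write $\boxtimes^*_\ka$ for the case $\mathcal S = \{ \ek \}$.
In the hypothesis of Krueger's theorem, $\mathcal S$ is the family $\NS^+ \res (\ek)$ of all stationary
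subsets of $\ek$.

A \emph{$\square(\lambda,{<}\mu)$-sequence} assigns to each limit ordinal $\alpha < \lambda$ a non-empty
set $\C_\alpha$ of fewer than $\mu$ clubs in $\alpha$, so that:
\begin{enumerate}
\item if $C \in \C_\beta$ and $\alpha \in \lim(C)$, then $C \cap \alpha \in \C_\alpha$;
\item there is no \emph{thread}, that is, no club $D \subseteq \lambda$ with $D \cap \alpha \in \C_\alpha$
for all $\alpha \in \lim(D)$.
\end{enumerate}
As usual, $\square(\lambda,\mu)$ means $\square(\lambda,{<}\mu^+)$ and $\square(\lambda)$ means
$\square(\lambda,1)$.
If $\lambda$ is not weakly compact in $L$, then $\square(\lambda)$ holds \cite{T}.
The following hypothesis was isolated by Rinot \cite{R}.

\begin{definition}
Let $(*)_\ka$ assert that there is a $\square(\kp,\ka)$-sequence for which the set
$$
\Omega := \{ \alpha < \kp : \omega \le \cf(\alpha) < \ka \text{ and } |\C_\alpha| < \ka \}
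$$
is stationary.
\end{definition}

Clearly $\square(\kp,{<}\ka)$ implies $(*)_\ka$.
When $\ka^{<\ka} = \ka$, so does the existence of a non-reflecting stationary subset of
$\kp \cap \cof({<}\ka)$, by \cite[Proposition 1.3]{R}.
The argument for the next lemma also appears in \cite[Section 2]{R}.

\begin{lemma}\label{nothread}
Fix a witness to $(*)_\ka$ and a club $E \subseteq \kp$.
For stationarily many $\alpha \in \Omega$, the set $(E \cap \alpha) \setminus D$ is cofinal in $\alpha$ for
every $D \in \C_\alpha$.
\end{lemma}

\begin{proof}
Fix $\epsilon < \kp$.
Consider the clubs $D \in \C_\alpha$ such that $\epsilon < \alpha \in \Omega \cap \lim(E)$ and
$E \cap [\epsilon,\alpha) \subseteq D$.
If $D$ is one of them, then so is $D \cap \alpha'$ for every $\alpha' \in \Omega \cap \lim(E)$ between $\epsilon$
and $\alpha$.
So under end-extension they form a tree whose levels have size less than $\ka$.
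If it had height $\kp$, Kurepa's lemma would give a cofinal branch, whose union would be a thread.
Hence all these clubs are bounded by a single ordinal $f(\epsilon) < \kp$.
Any $\alpha \in \Omega \cap \lim(E)$ closed under $f$ is as required.
\end{proof}

\section{Deriving the proxy principle from square}

\begin{thm}\label{proxy}
If $2^\ka = \kp$ and $(*)_\ka$ holds, then $\boxtimes^*_\ka$ holds.
\end{thm}

As in Shelah's club guessing arguments, we make $\omega$ many attempts, each of which uses the
counterexamples to the previous ones.
Here the attempts correspond to the pieces of a decomposition, in the style of Milner and Rado, of the set of gaps
met when walking down from an ordinal in the sense of \cite{T}.

Fix a witness $\langle \C_\alpha \rangle$ to $(*)_\ka$, and suppose for a contradiction that
$\boxtimes^*_\ka$ fails.
Let $\B$ be the set of all subsets of $\kp$ of order type $\ka$.
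Using $2^\ka = \kp$, enumerate it as $\langle B_x : x < \kp \rangle$.
For $\delta \in \ek$, call a set $L \subseteq \B$ \emph{$\delta$-thin} if its members have supremum less than
$\delta$ and, for each $\beta < \delta$, fewer than $\ka$ of them have supremum less than $\beta$.

\begin{lemma}\label{escape}
For each $\delta \in \ek$ let $\mathcal L_\delta$ be a family of at most $\ka$ many $\delta$-thin sets.
Then there is an unbounded $X \subseteq \kp$ such that $|L \cap P(X)| < \ka$ for all $\delta$ and all
$L \in \mathcal L_\delta$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal L_\delta = \{ L_k : k < \ka \}$ is non-empty.
Take an increasing sequence $\langle \delta_k : k < \ka \rangle$ cofinal in $\delta$ and put
$$
L^\delta := \bigcup_{k < \ka} \{ B \in L_k : \sup(B) \ge \delta_k \}.
$$
This set is $\delta$-thin, and it omits fewer than $\ka$ members of each $L_k$.
So it suffices to find $X$ with $|L^\delta \cap P(X)| < \ka$ for all $\delta$.

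If $|L^\delta| < \ka$, let $C_\delta$ be any club in $\delta$ of order type $\ka$.
Otherwise list $L^\delta$ without repetitions as $\langle B^i : i < \ka \rangle$ with non-decreasing suprema.
These suprema are cofinal in $\delta$.
Recursively choose $y_i \in B^i$ strictly above the supremum of
$$
\{ y_k : k < i \} \cup \{ \sup(B^k) : k < i, \ \sup(B^k) < \sup(B^i) \}.
$$
This is possible because $\sup(B^i)$ has cofinality $\ka$.
The closure $C_\delta$ of $\{ y_i : i < \ka \}$ in $\delta$ is a club of order type $\ka$, and no $y_i$ is a
limit point of it.

Since $\boxtimes^*_\ka$ fails, there are an unbounded set $X$ and a club $E$ such that $C_\delta$ does not
hit $X$ for any $\delta \in E \cap \cof(\ka)$.
By thinning out $X$ we may assume that $\lim(X) \subseteq E$.
If $\ka$ many members of some $L^\delta$ were subsets of $X$, then $C_\delta$ would hit $X$ and
$\delta$ would be in $E$, which is impossible.
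\end{proof}

For each $b < \kp$, write $\{ B_x : x \le b \}$ as the union of a $\subseteq$-increasing sequence
$\langle \B(b,j) : j < \ka \rangle$ of sets of size less than $\ka$.
For $a < b$ put
$$
\B(a,b,j) := \{ B \in \B(b,j) : a < \sup(B) < b \}.
$$
Say that $X$ is \emph{$j$-visible in $(a,b)$} if some member of $\B(a,b,j)$ is a subset of $X$.
This property persists as $j$ increases.

Given an unbounded $X \subseteq \kp$, choose for each $a < \kp$ an index $x(a)$ with
$B_{x(a)} \subseteq X \setminus (a+1)$.
Let $E_X$ be the club of ordinals closed under $a \mapsto x(a)$ and $a \mapsto \sup(B_{x(a)})$.
Then:
\begin{equation}\label{visible}
\text{if $a < \xi < b$ and $\xi \in E_X$, then $X$ is $j$-visible in $(a,b)$ for some $j < \ka$.}
\end{equation}

Next we define, for each limit ordinal $\beta < \kp$ and each $C \in \C_\beta$, sets $P_n(C)$ of pairs $(a,b)$
with $a < b < \beta$, by recursion on $n < \omega$.
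For each infinite $b < \kp$, let $b^*$ be the largest limit ordinal which is at most $b$, and fix
$D_b \in \C_{b^*}$.
Put $P_0(C) := \emptyset$.

\medskip

\noindent Case 1: $\lim(C)$ is cofinal in $\beta$.
Fix, independently of $n$, an increasing continuous sequence $\langle \beta_i : i < \cf(\beta) \rangle$
cofinal in $\beta$, with $\beta_0 = 0$ and $\beta_i \in \lim(C)$ for $i > 0$.
Let
$$
P_{n+1}(C) := \bigcup_{i < \cf(\beta)} \{ (a,b) \in P_n(C \cap \beta_{i+1}) : a \ge \beta_i \}.
$$
We call the $i$-th term of this union the $i$-th \emph{block}.

\medskip

\noindent Case 2: $\lim(C)$ is bounded in $\beta$.
Let $\gamma$ be its maximum, or $0$ if it is empty, so that $C \setminus \gamma$ has order type $\omega$.
Let $P_{n+1}(C)$ be the union of the set of gaps $(a,b)$ of $C$ with $a \ge \gamma$, the set
$P_n(C \cap \gamma)$ if $\gamma > 0$, and the sets $P_n(D_b)$ for infinite $b \in C \setminus \gamma$.

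\medskip

Finally, let $P_\omega(C) := \bigcup_{n} P_n(C)$.

\begin{lemma}\label{tails}
Let $C \in \C_\beta$.
\begin{enumerate}
\item Every gap of $C$ is in $P_\omega(C)$.
\item For every limit ordinal $\alpha \le \beta$ there are $D \in \C_\alpha$ and $\epsilon < \alpha$ such that
every gap $(a,b)$ of $D$ with $a \ge \epsilon$ is in $P_\omega(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$.
For (1), let $(a,b)$ be a gap of $C$.
In Case 1 take $i$ with $\beta_i \le a < \beta_{i+1}$; then $(a,b)$ is a gap of $C \cap \beta_{i+1}$, and the
inductive hypothesis applies.
In Case 2, either $a \ge \gamma$ or $(a,b)$ is a gap of $C \cap \gamma$.

For (2), if $\alpha = \beta$ or $\alpha \in \lim(C)$, take $D = C \cap \alpha$ and use (1).
Assume otherwise.
In Case 1 there is $i$ with $\beta_i < \alpha < \beta_{i+1}$.
Apply the inductive hypothesis to $C \cap \beta_{i+1}$ and increase $\epsilon$ so that $\epsilon \ge \beta_i$.
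In Case 2, apply it to $C \cap \gamma$ if $\alpha < \gamma$.
If $\alpha > \gamma$, pick $b \in C \setminus \alpha$ and apply it to $D_b$, noting that
$\alpha \le b^* < \beta$.
\end{proof}

\begin{lemma}\label{attempts}
There are unbounded sets $X_m \subseteq \kp$, for $m < \omega$, with the following property.
Let $Z_{n,j}$ be the set of pairs $(a,b)$ in which $X_m$ is $j$-visible for all $m < n$.
Then $|P_n(C) \cap Z_{n,j}| < \ka$ for all $n < \omega$, $j < \ka$, and $C \in \bigcup_\beta \C_\beta$.
\end{lemma}

\begin{proof}
The statement is trivial for $n = 0$.
Suppose that the sets $X_m$ for $m < n$ have been chosen and that the statement holds for $n$.

Let $\beta \in \ek$ and $C \in \C_\beta$, so that Case 1 applies.
For $i < \ka$, let $K_i$ be the set of pairs in the $i$-th block of $P_{n+1}(C)$ which belong to $Z_{n,i}$.
By the inductive hypothesis $|K_i| < \ka$.
Put
$$
L_C := \bigcup_{i < \ka} \ \bigcup_{(a,b) \in K_i} \B(a,b,i).
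$$
The $i$-th term has size less than $\ka$, and the suprema of its members lie between $\beta_i$ and
$\beta_{i+1}$.
So $L_C$ is $\beta$-thin.
Let $X_n$ be given by Lemma \ref{escape} for the families $\{ L_C : C \in \C_\beta \}$.

To verify the statement for $n+1$, fix $C \in \C_\beta$ and $j < \ka$.
Note that $Z_{n+1,j} \subseteq Z_{n,j}$.
If $\cf(\beta) < \ka$, then $P_{n+1}(C)$ is covered by a countable set together with fewer than $\ka$ sets of
the form $P_n(C')$, and we are done.

Suppose that $\cf(\beta) = \ka$.
Choose $i^* \ge j$ so large that no member of $L_C$ with supremum above $\beta_{i^*}$ is a subset of $X_n$.
We claim that the $i$-th block is disjoint from $Z_{n+1,j}$ for all $i \ge i^*$.
A pair $(a,b)$ in both sets would belong to $Z_{n,j} \subseteq Z_{n,i}$, and hence to $K_i$.
Moreover some $B \in \B(a,b,j) \subseteq \B(a,b,i)$ would be a subset of $X_n$.
Then $B \in L_C$ and $\sup(B) > a \ge \beta_{i^*}$, contrary to the choice of $i^*$.
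Each of the first $i^*$ blocks has fewer than $\ka$ members in $Z_{n,j}$, so the statement follows.
\end{proof}

We now finish the proof of Theorem \ref{proxy}.
Let $Z_j := \bigcap_n Z_{n,j}$.
As $\ka$ is regular and uncountable, Lemma \ref{attempts} gives
\begin{equation}\label{small}
|P_\omega(C) \cap Z_j| < \ka \quad \text{for all $C$ and all $j < \ka$.}
\end{equation}
Let $E := \bigcap_m E_{X_m}$.
By (\ref{visible}), and again because $\cf(\ka) > \omega$, any pair $(a,b)$ with a point of $E$ strictly between
$a$ and $b$ belongs to some $Z_j$.

Consider an ordinal $\alpha \in \Omega$ as in Lemma \ref{nothread}.
Each $D \in \C_\alpha$ has cofinally many gaps in $\bigcup_j Z_j$.
Since $\cf(\alpha) < \ka$ and $|\C_\alpha| < \ka$, there is a single $j(\alpha) < \ka$ such that each
$D \in \C_\alpha$ has cofinally many gaps in $Z_{j(\alpha)}$.
Fix $j$ and a set $Y$ of $\ka$ many such ordinals with $j(\alpha) = j$ for all $\alpha \in Y$.
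Take a limit ordinal $\beta < \kp$ above $Y$ and any $C \in \C_\beta$.
By Lemma \ref{tails}(2), every $\alpha \in Y$ is a limit of left endpoints of pairs in $P_\omega(C) \cap Z_j$.
A set of fewer than $\ka$ ordinals has fewer than $\ka$ limit points, so this contradicts (\ref{small}).
Theorem \ref{proxy} is proved.

\section{A pairwise far family of $\rk$-embeddable trees}

Here is the main result.

\begin{thm}\label{main}
Let $\ka$ be a regular uncountable cardinal with $\ka^{<\ka} = \ka$ and $2^\ka = \kp$.
Assume $(*)_\ka$ or $\boxtimes^*_\ka$.
Then there is a pairwise far family of $2^{(\kp)}$ normal $\ka$-complete $\rk$-embeddable
$\kp$-Aronszajn trees, none of which has a special large subtree.

Moreover, there is a proper $\kp$-complete ideal $J$ on $\kp$, containing the non-stationary sets, with the following
property.
For any distinct $T$ and $U$ in the family we have $T \not\preceq U$, and there is a set
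$S_{T,U} \subseteq \ek$ outside $J$ such that $U \res S_{T,U}$ is special and
$\h[A] \cap S_{T,U} \in J$ for every antichain $A \subseteq T$.
\end{thm}

\begin{cor}
If $\ka$ is uncountable, $\ka^{<\ka} = \ka$, and $2^\ka = \kp$, then such a family exists unless $\kp$ is weakly
compact in $L$.
\end{cor}

Assume the hypotheses of Theorem \ref{main}.
By Theorem \ref{proxy}, $\boxtimes^*_\ka$ holds in either case.
We also have $\Diamond(\kp)$, which by Shelah \cite{Sh10} follows from $2^\ka = \kp$ for uncountable $\ka$.
We first improve the ladder system by inserting points supplied by diamond, a device familiar from the
work of Brodsky and Rinot.

\begin{lemma}\label{simultaneous}
There is a ladder system $\langle C_\delta \rangle$ such that, for any unbounded sets $X_\xi \subseteq \kp$
($\xi < \ka$), there are stationarily many $\delta \in \ek$ for which $C_\delta$ hits every $X_\xi$.
\end{lemma}

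\begin{proof}
Using $\Diamond(\kp)$, fix sets $s_\alpha^\xi \subseteq \alpha$ such that for every sequence
$\langle X_\xi : \xi < \ka \rangle$ there are stationarily many $\alpha$ with $X_\xi \cap \alpha = s^\xi_\alpha$
for all $\xi$.
Let $\langle C'_\delta \rangle$ witness $\boxtimes^*_\ka$.
Suppose that $(a,b)$ is the $i$-th gap of $C'_\delta$.
If there are ordinals $y_\xi \in s^\xi_b$, for $\xi < i$, such that
$y_\xi > \sup(\{ a \} \cup \{ y_\zeta : \zeta < \xi \})$, choose such ordinals and add them to $C'_\delta$,
together with their limit points.
Doing so for all gaps produces a club $C_\delta$ of order type $\ka$, in which no $y_\xi$ is a limit point.

Given unbounded sets $X_\xi$, let $X$ be the set of $b$ such that $X_\xi \cap b = s^\xi_b$ for all $\xi$ and
$b$ is a limit of points of $\cof(\ka) \cap \bigcap_\xi \lim(X_\xi)$.
Then $X$ is unbounded.
The required $y_\xi$ exist for every gap $(a,b)$ with $b \in X$, and $y_\xi \in X_\xi$.
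So whenever $C'_\delta$ hits $X$, the club $C_\delta$ hits every $X_\xi$.
\end{proof}

Fix such a ladder system.
Let $J$ consist of the sets $Y \subseteq \kp$ for which there are a club $E$ and unbounded sets $X_\xi$
($\xi < \ka$) such that, for each $\delta \in Y \cap E \cap \cof(\ka)$, the club $C_\delta$ fails to hit some $X_\xi$.
This is a $\kp$-complete ideal which contains the non-stationary sets and $\kp \setminus \cof(\ka)$.
It is proper by Lemma \ref{simultaneous}.

Under Krueger's hypothesis, start the proof of Lemma \ref{simultaneous} from a witness to that hypothesis.
Then $J$ agrees with the non-stationary ideal on subsets of $\ek$.
Thus Theorem \ref{main} contains \cite[Theorem 3.1]{K}, including its final clause.

The rest of the proof follows Krueger's plan of building trees which are special off a set $S$ and whose
antichains are sealed on $S$.

\begin{thm}\label{onetree}
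For each $S \subseteq \ek$ there is a normal $\ka$-complete $\rk$-embeddable $\kp$-Aronszajn tree $T_S$ such that:
\begin{enumerate}
\item $T_S \res ((\ek) \setminus S)$ is special;
\item $\h[A] \cap S \in J$ for every antichain $A \subseteq T_S$.
\end{enumerate}
\end{thm}

Let us deduce Theorem \ref{main} from this.
By Ulam's theorem there are pairwise disjoint sets $S_i \subseteq \ek$, for $i < \kp$, none of which is in $J$.
Fix a family of $2^{(\kp)}$ subsets of $\kp$, none included in another.
To each $Z$ in this family assign the tree $T_S$ with $S = \bigcup_{i \in Z} S_i$.

Let $T$ and $U$ be assigned to distinct sets $Z$ and $Z'$.
Pick $i \in Z \setminus Z'$ and put $S_{T,U} := S_i$.
Then $U \res S_i$ is special, and $\h[A] \cap S_i \in J$ for each antichain $A \subseteq T$.
If $W$ is a large subtree of $T$ and $C$ is a club, then $W \res (S_i \cap C)$ is not special.
For otherwise $S_i \cap C$ would be a union of $\ka$ members of $J$.
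In particular $W$ is not special.
A strictly increasing height-preserving map from $W \res C$ to $U$ would pull back the specialization of
$U \res S_i$ to $W \res (S_i \cap C)$.
So $T \not\preceq U$, and Theorem \ref{main} follows.

\begin{proof}[Proof of Theorem \ref{onetree}]
The tree $T = T_S$ will be a downwards closed subset of ${}^{<\kp}\ka$, ordered by inclusion.
Since ${}^{<\kp}\ka$ has size $\kp$, diamond provides sets $A_\alpha$ such that, for any such $\kp$-tree $T$ and
any $A \subseteq T$, we have $A_\alpha = A \cap (T \res \alpha)$ for stationarily many $\alpha$.
Fix an injection $p : \ka \times \ka \to \ka$ with $p(v,i) \ge \max\{v,i\}$.

A node is \emph{colored} if its height is a successor or belongs to $(\ek) \setminus S$.
Each colored node $u$ will receive a color $c(u) < \ka$.
Write $s \le_v t$ if $s \subseteq t$ and $c(u) \ge v$ for every colored $u$ with $s \subsetneq u \subseteq t$.
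This relation is reflexive and transitive.
We maintain the following at each level $\alpha$:
\begin{itemize}
\item[(a)] $|T(\alpha)| \le \ka$;
\item[(b)] for $t \in T(\alpha)$, each color occurs on fewer than $\ka$ nodes $u \subseteq t$;
\item[(c)] for all $s \in T \res \alpha$ and $v < \ka$ there is $t \in T(\alpha)$ with $s \le_v t$.
\end{itemize}

Let $T(0) := \{ \emptyset \}$.
Let $T(\alpha+1)$ consist of all $t^\frown \langle v \rangle$ with $t \in T(\alpha)$ and $v < \ka$, and give
$t^\frown \langle v \rangle$ the color $v$.
Properties (a)--(c) are clear.

If $\alpha$ is a limit ordinal of cofinality less than $\ka$, let $T(\alpha)$ consist of all $t : \alpha \to \ka$
whose proper initial segments are in $T$.
Then (a) follows from $\ka^{<\ka} = \ka$, and (b) from the regularity of $\ka$.
For (c), build a $\le_v$-increasing chain along a club in $\alpha$ of order type $\cf(\alpha)$.
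The unions taken at limit stages are uncolored nodes of $T$, so they preserve $\le_v$.

Now let $\delta \in \ek$, and let $\langle \delta_i : i < \ka \rangle$ be the increasing enumeration of $C_\delta$.
Given $s \in T \res \delta$ and $v < \ka$, let $i^*$ be least with $\delta_{i^*} > \h(s)$, and put
$v_i := \max\{v,i\}$.
We choose $t_i \in T(\delta_i)$ for $i^* \le i < \ka$ so that $t_k \le_{v_k} t_i$ whenever $k \le i$.
Start with any $t_{i^*}$ such that $s \le_v t_{i^*}$, and take unions at limit stages.
At a successor stage, first define a node $y \supseteq t_i$ as follows.
\begin{itemize}
\item If $\delta \notin S$, let $y := t_i{}^\frown \langle p(v,i) \rangle$.
\item If $\delta \in S$, let $y$ be a member of $A_{\delta_{i+1}} \cap (T \res \delta_{i+1})$ with
$t_i \le_{v_i} y$ if there is one, and let $y := t_i$ otherwise.
\end{itemize}
In both cases $t_i \le_{v_i} y$.
Then use (c) to choose $t_{i+1} \in T(\delta_{i+1})$ with $y \le_{v_i} t_{i+1}$.

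Put $t_{s,v} := \bigcup_i t_i$, and let $T(\delta)$ be the set of all the $t_{s,v}$.
If $\delta \notin S$, give $t_{s,v}$ the color $v$.
This is well defined, because $t_{s,v}(\delta_i) = p(v,i)$ for all large $i$.
Property (a) is clear, and (c) holds because $s \le_v t_{s,v}$.
For (b), note that all colors strictly between $t_i$ and $t_{s,v}$ are at least $i$.

This completes the construction.
Evidently $T$ is a normal $\ka$-complete $\kp$-tree.
For colored $u$, let
$$
d(u) := p\bigl(c(u), \ \otp \{ \h(u') : u' \subsetneq u, \ u' \text{ is colored}, \ c(u') = c(u) \}\bigr).
$$
By (b) this is defined, and $d$ is injective on chains.
So the set of colored nodes is special.
This proves (1) and shows that $T$ is Aronszajn.
Let $R(t)$ be the set of values $d(u)$ for colored $u \subseteq t$.
As successor nodes are colored, $s \subsetneq t$ implies $R(s) \subsetneq R(t)$.
By Lemma \ref{reals}, $T$ is $\rk$-embeddable.

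To prove (2), let $A \subseteq T$ be an antichain.
Let $X$ be the set of $\alpha$ such that $A_\alpha = A \cap (T \res \alpha)$ and, for all $t \in T \res \alpha$ and
$v < \ka$, if some $y \in A$ satisfies $t \le_v y$, then some $y \in A \cap (T \res \alpha)$ does.
The second requirement holds on a club, so $X$ is unbounded.
It suffices to show that $C_\delta$ does not hit $X$ for any $\delta \in \h[A] \cap S$.

Suppose that it does, and take $x = t_{s,v} \in A \cap T(\delta)$.
Choose $i \ge i^*$ with $\delta_{i+1} \in X$.
Since $\delta \in S$, the node $x$ is uncolored, and so $t_i \le_{v_i} x$.
By the definition of $X$, some $y \in A_{\delta_{i+1}}$ satisfies $t_i \le_{v_i} y$.
The construction therefore placed $t_{i+1}$, and with it $x$, strictly above a member of
$A_{\delta_{i+1}} \subseteq A$.
This is impossible, as $A$ is an antichain.
\end{proof}

We close the section with some remarks on the hypotheses of Theorem \ref{main}.

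First, $(*)_\ka$ applies in models where Krueger's hypothesis fails.
Start with \textsf{GCH} and $\square_\ka$, and add $\ka^{++}$ Cohen subsets of $\kp$.
This preserves $\square_\ka$ and the required arithmetic.
Any ladder system lies in an intermediate model.
Work there, let $X$ be the next Cohen set, and fix a condition and a name for a club.
Take an elementary submodel $M$ of size $\ka$ which contains everything relevant, is closed under sequences of
length less than $\ka$, and has $\delta := M \cap \kp \in \cof(\ka)$.
For any $f : \kp \to \kp$ in $M$, the set $C_\delta$ misses $[\xi,f(\xi))$ for cofinally many $\xi < \delta$,
because its proper initial segments have size less than $\ka$.
Hence, by padding with zeros, we can meet the dense sets of $M$ in $\ka$ steps without adding any new point of
$C_\delta$ to $X$.
So $C_\delta$ fails to hit $X$ for stationarily many $\delta \in \ek$.

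Secondly, the arithmetic cannot be omitted.
It is well known that a normal $\ka$-complete $\kp$-tree can exist only if $\ka^{<\ka} = \ka$.
Starting from a weakly compact cardinal, Susice \cite{Su} forced $\square_{\ka,2}$, which implies $(*)_\ka$,
together with the statement that all $\kp$-Aronszajn trees are special.
His forcing at $\kp$ adds no sequences of length less than $\ka$, so $\ka^{<\ka} = \ka$ can be retained.
Thus $2^\ka = \kp$ is needed as well.

Finally, we have not eliminated $(*)_\ka$.
Asper\'o and Golshani \cite{AG} announced a model of \textsf{GCH} in which all $\omega_2$-Aronszajn trees are
special, and the conclusion of Theorem \ref{main} fails in any such model.
We do not know whether \textsf{GCH} alone provides two far $\omega_2$-Aronszajn trees when special trees
are allowed.

\section{Far families without cardinal arithmetic}

\begin{thm}\label{second}
Let $\lambda \ge \omega_2$ be regular and assume $\square(\lambda)$.
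Let $\chi < \lambda$ be an infinite regular cardinal such that $\mu^{<\chi} < \lambda$ for all $\mu < \lambda$.
Then there is a pairwise far family of $2^\lambda$ normal $\chi$-complete $\lambda$-Aronszajn trees, none of
which has a special large subtree.
In fact $T \not\preceq U$ for any distinct $T$ and $U$ in the family.
\end{thm}

The assumption on $\chi$ always holds for $\chi = \omega$.
It holds for $\chi = \ka$ when $\lambda = \kp$ and $\ka^{<\ka} = \ka$.
Our trees come from a variant of the last step function of Todor\v{c}evi\'c's walks.
Labeling the clubs of a square sequence by their minima, and the use of ascent paths to prevent
specialization, are ideas found in Lambie-Hanson--L\"ucke \cite{LL} and Shelah-Stanley \cite{SS}, respectively.

Let $\theta := \omega_1$ if $\lambda$ is the successor of a cardinal of countable cofinality, and let
$\theta := \omega$ otherwise.
Then $\theta^+ < \lambda$.
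By Shelah's theorem on the approachability ideal \cite[Section 1]{Sh93}, there are a stationary set
$\Sigma \subseteq \lambda \cap \cof(\theta)$, a sequence of sets $\langle a_\alpha : \alpha < \lambda \rangle$, and
cofinal sets $\eta_i \subseteq i$ of order type $\theta$, for $i \in \Sigma$, such that every proper initial
segment of $\eta_i$ is in $\{ a_\alpha : \alpha < i \}$.
Let $\Gamma$ be the stationary set of $\delta < \lambda$ with $\cf(\delta) \ge \max\{\chi,\theta^+\}$.

Fix a $\square(\lambda)$-sequence $\langle D_\delta \rangle$, and write $\gamma \lhd \delta$ for
$\gamma \in \lim(D_\delta)$.
This is a tree order on the limit ordinals.
It has no chain of size $\lambda$, since such a chain would give a thread.

There is $\beta < \lambda$ such that, for every $\epsilon < \lambda$, stationarily many $\delta \in \Gamma$ above
$\beta$ have $\min(D_\delta \setminus \beta) \ge \epsilon$.
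Otherwise, choose for each $\beta$ a bound $\epsilon_\beta$ and a club witnessing the failure.
Let $E$ be the club of limit ordinals which lie in the diagonal intersection of these clubs and are closed under
$\beta \mapsto \epsilon_\beta$.
Then $\Gamma \cap E$ is a $\lhd$-chain, a contradiction.
Replace $D_\delta$ by $D_\delta \setminus \beta$ for all $\delta > \beta$.
The sequence remains coherent, and $\lhd$ can only shrink.
By Fodor's lemma we may now fix distinct ordinals $m_i$, for $i \in \Sigma$, such that each set
$$
\Gamma_i := \{ \delta \in \Gamma : \min(D_\delta) = m_i \}
$$
is stationary.

We define by recursion functions $e_\delta$ with domain $\delta$, such that each $e_\delta(b)$ is either the symbol
$*$ or a pair in $b \times b$.
Let $e_0 := \emptyset$ and $e_{\delta+1} := e_\delta{}^\frown \langle * \rangle$.
For limit $\delta$ and $b < \delta$, put $b^- := \sup(D_\delta \cap b)$ and $b^+ := \min(D_\delta \setminus b)$.
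\begin{itemize}
\item If $(b^-,b)$ is a gap of $D_\delta$, let $e_\delta(b) := (\min(D_\delta),b^-)$.
\item If $b \notin D_\delta$ and $e_{b^+}(b)$ is a pair $(m,a)$ with $a > b^-$, let $e_\delta(b) := (m,a)$.
\item In all other cases let $e_\delta(b) := *$.
\end{itemize}
For $Z \subseteq \Sigma$, obtain $e^Z_\delta$ from $e_\delta$ by changing to $*$ every value $(m,a)$ with
$m \notin \{ m_i : i \in Z \}$.

\begin{lemma}\label{coherent}
\begin{enumerate}
\item If $\gamma < \delta$, then $e_\gamma$ and $e_\delta \res \gamma$ differ at only finitely many points.
\item If $i \in Z$, the ordinals $\gamma < \delta$ are in $\Gamma_i$, and $e^Z_\gamma \subseteq e^Z_\delta$, then
$\gamma \lhd \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first observe that, for any $\xi < \delta$, only finitely many $b$ have $e_\delta(b) = (m,a)$ with
$a \le \xi < b$.
This follows by induction on $\delta$.
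For limit $\delta$, let $b_0 := \min(D_\delta \setminus (\xi+1))$; any such $b$ either equals $b_0$ or has
$b^+ = b_0$ and $e_\delta(b) = e_{b_0}(b)$.

(1) We use induction on $\delta$, the successor step being trivial.
For limit $\delta$, let $\alpha$ be the largest element of $\lim(D_\delta) \cup \{0\}$ which is at most $\gamma$.
Then $e_\delta \res \alpha = e_\alpha$ by coherence, and this almost equals $e_\gamma \res \alpha$.
The set $D_\delta \cap [\alpha,\gamma)$ is finite.
Removing it from $[\alpha,\gamma)$ leaves finitely many intervals, on each of which $b^-$ and $b^+$ are constant.
On such an interval $e_\delta$ almost equals $e_{b^+}$ by the observation, and $e_{b^+}$ almost equals $e_\gamma$ by
the inductive hypothesis.

(2) Suppose that $\gamma \notin \lim(D_\delta)$.
Since $m_i \in D_\delta \cap \gamma$, the ordinal $\xi := \max(D_\delta \cap \gamma)$ exists and is at least
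$m_i = \min(D_\gamma)$.
Let $(a,b)$ be the gap of $D_\gamma$ with $a \le \xi < b$.
Then $e^Z_\gamma(b) = (m_i,a)$.
But $b \notin D_\delta$ and $\sup(D_\delta \cap b) = \xi$.
So $e^Z_\delta(b)$ is either $*$ or a pair with second coordinate greater than $\xi$, and it differs from
$e^Z_\gamma(b)$.
\end{proof}

Fix a second symbol $\circ$.
For non-empty $Z \subseteq \Sigma$, let $T^Z(\alpha)$ consist of the functions $t$ on $\alpha$, with
$t(b) \in (b \times b) \cup \{ *, \circ \}$, which differ from $e^Z_\alpha$ at fewer than $\chi$ points.
By Lemma \ref{coherent}(1) and the assumption on $\chi$, this defines a normal $\chi$-complete $\lambda$-tree $T^Z$
under inclusion.
For $\delta \in \Gamma$, each node of $T^Z(\delta)$ agrees with $e^Z_\delta$ on a final segment of $\delta$.

The tree $T^Z$ is Aronszajn.
For suppose that $f$ is the union of a cofinal branch, and pick $i \in Z$.
By Fodor's lemma there are $\epsilon < \lambda$ and stationarily many $\delta \in \Gamma_i$ such that $e^Z_\delta$ agrees
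with $f$ on $[\epsilon,\delta)$ and $e^Z_\delta \res \epsilon$ does not depend on $\delta$.
By Lemma \ref{coherent}(2) these $\delta$ form a $\lhd$-chain, which is impossible.

Say that $Z$ \emph{controls} $i \in \Sigma$ if there are a club $E$ and a regressive function $r$ on
$\Gamma_i \cap E$ such that, for all $\gamma < \delta$ in $\Gamma_i \cap E$,
$$
r(\gamma) = r(\delta) \text{ and } e^Z_\gamma \subseteq e^Z_\delta \quad \Longrightarrow \quad \gamma \lhd \delta.
$$
If $Z$ controls $i$, then so does every superset of $Z$.

\begin{lemma}\label{control}
Let $i \in \Sigma$, and let $\langle Z_\nu : \nu < \theta \rangle$ be a decreasing sequence of subsets of $\Sigma$
with empty intersection.
Then some $Z_\nu$ does not control $i$.
\end{lemma}

\begin{proof}
Suppose that each $Z_\nu$ controls $i$, as witnessed by $E_\nu$ and $r_\nu$.
The members of $\Gamma_i$ have cofinality greater than $\theta$.
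So there are $\rho < \lambda$ and a stationary set $A \subseteq \Gamma_i \cap \bigcap_\nu E_\nu$ such that
$r_\nu(\delta) < \rho$ for all $\delta \in A$ and $\nu < \theta$.

After shrinking $A$, we can find a set $R$ with $|R|^+ < \lambda$ such that, for each $\delta \in A$, we have
$r_\nu(\delta) \in R$ for cofinally many $\nu$.
If $\lambda$ is a limit cardinal, take $R = \rho$.
If $\lambda = \tau^+$, write $\rho$ as an increasing union of $\cf(\tau)$ sets of size less than $\tau$.
Since $\cf(\tau) \ne \theta$, for each $\delta$ one of these sets works, and the same one works for stationarily
many $\delta$.
Let $\mu := \max\{ |R|, \theta \}$, so that $\mu^+ < \lambda$.

Fix $\beta < \lambda$ and consider $\gamma \in A \cap \beta$.
By Lemma \ref{coherent}(1), $e^{Z_\nu}_\gamma \subseteq e^{Z_\nu}_\beta$ for all large $\nu$.
Choose such a $\nu$ with $r_\nu(\gamma) \in R$, and assign to $\gamma$ the pair $(\nu,r_\nu(\gamma))$.
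Two ordinals which are assigned the same pair are $\lhd$-comparable.
Thus every bounded subset of $A$ is a union of $\mu$ chains.
It follows that the tree $(A,\lhd)$ has no antichain of size $\mu^+$.
As $|A| = \lambda$, it is a $\lambda$-tree with levels of size at most $\mu$.
By Kurepa's lemma it has a chain of size $\lambda$, a contradiction.
\end{proof}

For $i \in \Sigma$ and $\nu < \theta$, let $N_\nu(i)$ be the set of $j \in \Sigma \setminus \{i\}$ such that $\eta_j$
and $\eta_i$ have the same first $\nu$ elements.
For fixed $i$ these sets decrease and have empty intersection.
By Lemma \ref{control}, some $N_{\nu(i)}(i)$ does not control $i$.
The set of the first $\nu(i)$ elements of $\eta_i$ is $a_\alpha$ for some $\alpha < i$.
By Fodor's lemma, this set is the same for all $i$ in a stationary set $I \subseteq \Sigma$.
Then $I \setminus \{i\} \subseteq N_{\nu(i)}(i)$ for $i \in I$, and therefore
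\begin{equation}\label{free}
\text{if $Y \subseteq I$ and $i \in I \setminus Y$, then $Y$ does not control $i$.}
\end{equation}

Fix a family of $2^\lambda$ subsets of $I$, none included in another.
We claim that the corresponding trees are as required in Theorem \ref{second}.
Let $Y$ and $Z$ be distinct members of the family, and pick $i \in Z \setminus Y$.
Let $W$ be a large subtree of $T^Y$, and choose $w_\delta \in W(\delta)$ for each $\delta < \lambda$.

Suppose first that $g : W \res C \to T^Z$ is strictly increasing and preserves heights, where $C$ is a club.
For $\delta \in \Gamma_i \cap C$, choose $\epsilon < \delta$ such that on $[\epsilon,\delta)$ the node $w_\delta$
agrees with $e^Y_\delta$ and the node $g(w_\delta)$ agrees with $e^Z_\delta$.
Let $r(\delta)$ be an ordinal coding the triple $(\epsilon, w_\delta \res \epsilon, e^Z_\delta \res \epsilon)$, under a
fixed injective coding.
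Since levels have size less than $\lambda$, the function $r$ is regressive on the intersection of its domain
with a club.

Assume that $\gamma < \delta$, $r(\gamma) = r(\delta)$, and $e^Y_\gamma \subseteq e^Y_\delta$.
Then $w_\gamma \subseteq w_\delta$, so $g(w_\gamma) \subseteq g(w_\delta)$.
Hence $e^Z_\gamma$ and $e^Z_\delta$ agree on $[\epsilon,\gamma)$, and they also agree below $\epsilon$.
Lemma \ref{coherent}(2) gives $\gamma \lhd \delta$.
So $Y$ controls $i$, contrary to (\ref{free}).
This shows that $T^Y \not\preceq T^Z$.

Suppose next that $W$ is special, as witnessed by $f$.
For each $z \in W$, fix a list of fewer than $\lambda$ antichains covering $f^{-1}\{z\}$.
For $\delta \in \Gamma_i$, choose $\epsilon < \delta$ such that $w_\delta$ agrees with $e^Y_\delta$ on $[\epsilon,\delta)$.
Let $r(\delta)$ code $\epsilon$, $w_\delta \res \epsilon$, $f(w_\delta)$, and the index of an antichain containing
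$w_\delta$ in the list for $f(w_\delta)$.
Again $r$ is regressive on the intersection of $\Gamma_i$ with a club.
If $\gamma < \delta$, $r(\gamma) = r(\delta)$, and $e^Y_\gamma \subseteq e^Y_\delta$, then $w_\gamma \subsetneq w_\delta$
would lie in one antichain.
So there are no such pairs, and $Y$ controls $i$ vacuously, again contrary to (\ref{free}).
This completes the proof of Theorem \ref{second}.

\smallskip

Theorem \ref{second} is sharp in several respects.
There are only $2^\lambda$ many $\lambda$-trees up to isomorphism.
The statement fails for $\lambda = \omega_1$ under \textsf{PFA} by \cite{AS}.
By \cite{Su}, $\square(\lambda)$ cannot be weakened to $\square(\lambda,2)$.
Laver and Shelah \cite{LS} obtained, from a weakly compact cardinal, a model of \textsf{CH} in which all
$\omega_2$-Aronszajn trees are special.
Together with Theorem \ref{second}, this gives the following.

\begin{cor}
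The existence of a weakly compact cardinal is equiconsistent with the statement that \textsf{CH} holds and there is
no pairwise far family of $2^{\omega_2}$ normal countably closed non-special $\omega_2$-Aronszajn trees.
\end{cor}

\end{document}
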